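\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Exact quantum critical collapse of a charged shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dust shell whose charge $Q$ exceeds its rest mass $m$ forms a black hole if its energy satisfies $E\ge Q$, and bounces otherwise. Lange and Reall recently quantized this system for $m$ and $E$ close to $Q$, in an AdS$_2$ approximation that turns it into an open system. We remove these restrictions. In retarded time, an elementary canonical transformation leads to a quantization of the full, asymptotically flat problem that is exactly solvable for all $m,Q>0$. The Hamiltonian is self-adjoint and bounded below by $\min(m,Q)$. We obtain the bounce probability in closed form at every energy. It equals $e^{-(S_+-S_-)}$, where $S_\pm$ are the entropies of the outer and inner horizons, multiplied by an explicit factor with no perturbative corrections. The Lange--Reall formula follows, with a uniform error bound, whenever $Q-m$ is large compared to the breakdown scale, even if $m\ll Q$. For smaller $Q-m$ the critical layer becomes thinner, and at $m=Q$ it disappears.
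\end{abstract}

\section{Introduction}

The boundary between gravitational collapse and dispersion need not consist of singular solutions. Kehle and Unger showed that, for charged matter, part of this boundary consists of spacetimes in which an extremal Reissner-Nordstr\"om (RN) black hole forms \cite{KU}. Thin shells of dust provide an elementary example \cite{Boulware}. A shell with rest mass $m$ and charge $Q>m$, sent in from infinity with energy $E$, turns around and escapes when $E<Q$. It makes a black hole when $E\ge Q$.

Quantum gravity is expected to matter when $E-Q$ is of the order of the breakdown scale \cite{Preskill,IT}\footnote{Newton's constant and the speed of light are set to $1$.}
\be
 E_\star=\frac{\hbar^2}{32\pi^2Q^3}.
\ee
Turiaci and Wu found that quantum effects on this scale obstruct attempts to make an existing black hole extremal \cite{TW}. Lange and Reall then studied the critical threshold itself \cite{LR}. They took $m=Q(1-\eta)$ and $E-Q=O(\eta^2Q)$ with $\eta\ll1$, and kept only the AdS$_2\times S^2$ region outside the shell. The dynamics then reduces to that of a particle in a negative Liouville potential. For $E\ge Q$ they obtained the bounce probability
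\be
\label{PLR}
 P_{\rm LR}=\exp\left(-\sqrt{\frac{E-Q}{E_\star}}\right),
\ee
so that the threshold spreads into a ``critical layer'' of thickness $E_\star$. Their Hamiltonian is unbounded below, and evolution is not unitary because probability crosses the boundary of AdS$_2$. They also wrote down the Hamiltonian of the full problem, but it was too complicated to quantize.

Earlier work on shells does not fill this gap. The quantizations in \cite{Hajicek,HKK} use proper time or the Minkowski time inside the shell. Hawkins solved the charged version of the latter model for $|Q^2-m^2|<\hbar$, and pointed out that it cannot tell whether a horizon forms \cite{Hawkins}. Hamiltonians referring to an exterior time are known \cite{KW,FLW,HB,Kijowski}, but they depend on the momentum in a transcendental way, and quantization typically gives finite difference equations \cite{BBN}. Bezrukov, Levkov and Sibiryakov avoided quantizing the shell by using complex classical trajectories \cite{BLS}. For an elementary charged shell this gives the leading exponent of the bounce probability, namely the difference of the outer and inner horizon entropies. It does not give the prefactor, and it is not controlled inside the critical layer, where the exponent is of order one.

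In this paper we quantize the full shell problem and solve it exactly. The main idea is to evolve in the retarded time of a distant observer, and to use as position variable the redshift of the centre seen by this observer. We will find canonical coordinates $(Y,K)$, with $Y$ a function of this redshift, in which the exact Hamiltonian obeys
\be
\label{Hintro}
 H^2=\frac{\left(K+\frac12M^2\right)^2}{2K},\qquad\qquad M^2(Y)=m^2+\frac{Q^2-m^2}{1+W(e^{-Y})}.
\ee
Here $W$ is the Lambert function, defined by $We^W=e^{-Y}$. The ``effective mass'' $M$ runs from $m$ at infinity ($Y=-\infty$) to $Q$ at the horizon ($Y=+\infty$). The Liouville potential of \cite{LR} is the exponential tail of this step.

With a symmetric ordering of \eqref{Hintro} we obtain a self-adjoint Hamiltonian $H\ge\min(m,Q)$, with no boundary conditions to choose. Its eigenvalue equation reduces to a Schr\"odinger equation with the Lambert-$W$ step potential, whose solvability was discovered in another context by Ishkhanyan \cite{Ish}. Our main result is that, for any $m,Q>0$, a shell incident with energy $E>\max(m,Q)$ bounces with probability
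\be
\label{main}
 P_{\rm bounce}=\frac{e^{\sigma_-}-1}{e^{\sigma_+}-1},\qquad\qquad
 \sigma_\pm=\frac{\pi E}{\hbar}\,\frac{\left(\sqrt{E^2-m^2}\pm\sqrt{E^2-Q^2}\right)^2}{\sqrt{E^2-m^2}}.
\ee
For $m<E\le Q$ it bounces with probability $1$. As in \cite{LR}, the choice of quantization is part of the definition of the model. Once it is made, no approximation is involved in \eqref{main}.

Let $r_\pm=E\pm\sqrt{E^2-Q^2}$ be the horizon radii and $S_\pm=\pi r_\pm^2/\hbar$. Then $\sigma_+-\sigma_-=S_+-S_-$, so \eqref{main} contains the exponent of \cite{BLS} and supplies its prefactor. It also contains \eqref{PLR}, and shows that the assumption $\eta\ll1$ is unnecessary. What \eqref{PLR} requires is a macroscopic shell with $Q-m\gg E_\star$. In general, the scale of the critical layer is
\be
\label{Ec}
 E_c=E_\star\left(1-e^{-\sigma_0}\right)^2,\qquad\qquad \sigma_0=\frac{\pi Q\sqrt{Q^2-m^2}}{\hbar},
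\ee
which vanishes as $m\to Q$.

Section \ref{sec:classical} derives \eqref{Hintro} and Section \ref{sec:quantum} derives \eqref{main}. Section \ref{sec:layer} works out the consequences for the critical layer, and Section \ref{sec:discussion} contains some concluding remarks. The more technical proofs are collected in the Appendices.

\section{Classical shell motion}
\label{sec:classical}

\subsection{Shell equations}

Throughout, $m$ and $Q$ are arbitrary positive numbers. We write the exterior metric in outgoing coordinates,
\be
 ds^2=-f\,du^2-2\,du\,dr+r^2d\Omega^2,\qquad f=1-\frac{2E}{r}+\frac{Q^2}{r^2}.
\ee
The static time is $t=u+r_*$ with $dr_*/dr=1/f$. The flat interior has the same form with $f=1$ and a retarded time $u_0$, which is proper time at the centre. With dots for derivatives with respect to proper time on the shell, the junction conditions are \cite{Boulware,LR}
\be
\label{junction}
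 E=m\sqrt{1+\dot r^2}+\frac{Q^2-m^2}{2r},\qquad\qquad f\dot t=\sqrt{1+\dot r^2}-\frac mr .
\ee
The square root is removed by trading $\dot r$ for the positive variable
\be
 a=m\dot u_0=m\left(\sqrt{1+\dot r^2}-\dot r\right).
\ee
This gives $\dot r=(m^2-a^2)/(2ma)$ and
\be
\label{Ea}
 E=\frac12\left(a+\frac{m^2}{a}\right)+\frac{Q^2-m^2}{2r},\qquad\qquad
 f=\left(1-\frac ar\right)\left(1-\frac{m^2}{ar}\right)
\ee
at the shell. Since $f\dot u=f\dot t-\dot r=a/m-m/r$, we find
\be
\label{sdef}
 s\equiv\frac{du_0}{du}=1-\frac ar .
\ee
Thus $s$ is the redshift factor of light sent from the centre to infinity. It is positive precisely when outgoing light rays are expanding as they leave the shell. We take as phase space the set of all such states,
\be
 {\cal P}=\{(r,a):\ 0<a<r\}.
\ee

\subsection{Hamiltonian in retarded time}

Using \eqref{sdef} and conservation of $E$, the equations of motion become
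\be
\label{eom}
 \frac{dr}{du}=\frac{s(m^2-a^2)}{2a^2}=-s\frac{\partial E}{\partial a},\qquad\qquad
 \frac{da}{du}=-\frac{s(Q^2-m^2)}{2r^2}=s\frac{\partial E}{\partial r}.
\ee
These are Hamilton's equations, with Hamiltonian $H=E(r,a)$ and symplectic form
\be
\label{omega}
 \omega=\frac{da\wedge dr}{s}=d\left(\frac{r^2}{2}\right)\wedge d\log s .
\ee
No other symplectic form makes the total energy generate translations in $u$. The pairing of an area with the logarithm of a boost is familiar from \cite{KW,Kijowski,BBN}, and retarded time was used for null shells in \cite{HB}.

The change of time coordinate does not change the classical theory. For $m<Q$, Appendix \ref{app:static} shows that $({\cal P},\omega,H)$ is canonically equivalent to the static time description, restricted to the region that \cite{LR} calls physical. In retarded time this restriction does not have to be imposed by hand.

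\subsection{Canonical transformation}

Define
\be
\label{YK}
 z=\frac{s}{1-s}=\frac ra-1,\qquad Y=-z-\log z,\qquad K=\frac{a^2}{2}.
\ee
This maps ${\cal P}$ diffeomorphically onto the half-plane $Y\in\mathbb R$, $K>0$, with $z=W(e^{-Y})$. It is canonical because $r=a(1+z)$ gives
\be
 \omega=\frac{1+z}{z}\,a\,da\wedge dz=dY\wedge dK .
\ee
Substituting $1/r=1/(a(1+z))$ in \eqref{Ea} we obtain
\be
\label{HM}
 H=\frac12\left(a+\frac{M^2}{a}\right),\qquad\qquad M^2=\frac{Q^2+m^2z}{1+z},
\ee
and squaring gives \eqref{Hintro}.

The trajectories are easily described using $w=a-E$, which satisfies
\be
\label{weq}
 E^2=w^2+M^2(Y),\qquad\qquad \frac{dY}{du}=\frac{w}{a^2}.
\ee
In particular $E\ge\min(m,Q)$. By \eqref{HM}, $a$ lies between $\min(m,Q)^2/(2E)$ and $2E$, so every trajectory exists for all $u$. It is useful to abbreviate
\be
 p=\sqrt{E^2-m^2},\qquad\qquad\delta=\sqrt{E^2-Q^2}.
\ee
The limit $Y\to-\infty$ is $r\to\infty$, where $a\to E+p$ for a contracting shell and $a\to E-p$ for an expanding one.

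Suppose $m<Q$, so that $M$ increases with $Y$. If $E<Q$, a contracting shell reaches $w=0$ and returns to infinity. If $E\ge Q$ it continues to $Y=+\infty$, where $s\to0$ and $r\to E+\delta=r_+$. This is black hole formation as seen from infinity. For $E\ge Q$ there is one other trajectory, with $w<0$. It starts at $r=r_-$ and emerges through a white hole.

To recover the model of \cite{LR}, set $m=Q(1-\eta)$, $E=Q(1+\eta^2\epsilon)$, $w=Q\eta K_L$ and $Y=Y_L-\log\eta$. Then \eqref{weq} becomes
\be
 \epsilon=\frac{K_L^2}{2}-e^{-Y_L}+O(\eta),
\ee
and $\omega=\eta Q^2\,dY_L\wedge dK_L$ to leading order. This is their Liouville Hamiltonian, with their dimensionless Planck constant $g=\hbar/(\eta Q^2)$. The unboundedness of its potential comes from following the tail of a finite step all the way to $Y_L=-\infty$.

\section{Quantization}
\label{sec:quantum}

\subsection{The Hamiltonian operator}

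We represent $K=-i\hbar\,\partial_Y$ on $L^2(\mathbb R,dY)$ and order the right hand side of the first equation in \eqref{Hintro} symmetrically:
\be
\label{Ldef}
 L=\frac12\,NK^{-1}N,\qquad\qquad N=K+\frac12M^2(Y).
\ee
More precisely, let ${\cal D}$ be the space of square integrable functions with square integrable derivative. The domain of $L$ consists of those $\psi\in{\cal D}$ for which there is a $\Phi\in{\cal D}$, necessarily unique, with $K\Phi=N\psi$. Then $L\psi=\frac12N\Phi$.

Appendix \ref{app:sa} proves that $L$ is self-adjoint on this domain, and has no spectrum in the interval $(0,\min(m,Q)^2)$. Classically, the constraint $K>0$ is equivalent to $L>0$. We therefore define the physical Hilbert space to be the positive spectral subspace of $L$, which is separated from the rest of the spectrum by this gap. On it we set
\be
 H=\sqrt L\ \ge\ \min(m,Q).
\ee
Evolution by $e^{-iHu/\hbar}$ is unitary, and the classical lower bound on the energy holds exactly. The operator $Y$ does not preserve the physical subspace, so $|\psi(Y)|^2$ defines a positive operator valued measure, as for the position of the shell in \cite{LR}.

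\subsection{Energy eigenstates}

The equation $L\psi=E^2\psi$ is the pair
\be
\label{pair}
 K\Phi=N\psi,\qquad\qquad N\Phi=2E^2\psi .
\ee
Eliminating $\psi$ gives $(N^2-2E^2K)\Phi=0$. We now use the operator identity
\be
\label{square}
 N^2-2\lambda K=(N-\lambda)^2+\lambda(M^2-\lambda),
\ee
with $\lambda=E^2$, and write
\be
 \Phi=e^{i\vartheta}\varphi,\qquad\qquad \hbar\vartheta=E^2Y+\frac12\left(m^2z+Q^2\log z\right).
\ee
A prime on a function will denote $\partial_Y=-z(1+z)^{-1}\partial_z$. Since $\hbar\vartheta'=E^2-M^2/2$, we have $(N-E^2)\Phi=e^{i\vartheta}K\varphi$. Hence
\be
\label{schr}
 \varphi''+q\varphi=0,\qquad\qquad q=\frac{E^2(E^2-M^2)}{\hbar^2}=\frac{\beta^2+\alpha^2z}{1+z},
\ee
where
\be
 \alpha=\frac{Ep}{\hbar},\qquad\qquad\beta=\frac{E\delta}{\hbar}.
\ee
We take $E>m$, so $\alpha>0$, and choose $\beta>0$ for $E>Q$ and $\beta=i|\beta|$ for $E<Q$. The wavefunction $\psi$ and the auxiliary function $\chi\equiv\Phi-\psi$ are
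\be
\label{psichi}
 \psi=\frac{e^{i\vartheta}}2\left(\varphi-\frac{i\hbar}{E^2}\varphi'\right),\qquad\qquad
 \chi=\frac{e^{i\vartheta}}2\left(\varphi+\frac{i\hbar}{E^2}\varphi'\right).
\ee

At each energy, \eqref{schr} is the Lambert-$W$ step problem of \cite{Ish}, with a step width proportional to $E$. We include a short solution, since we need the eigenfunctions on both sides of the threshold. Set $\varphi=G+F$ and $\varphi'=i\alpha(G-F)$, and define the real numbers
\be
 \gamma=\frac{\alpha^2+\beta^2}{2\alpha},\qquad\qquad\xi=\frac{\alpha^2-\beta^2}{2\alpha}.
\ee
Note that $\gamma\pm\beta=(\alpha\pm\beta)^2/(2\alpha)$. Equation \eqref{schr} becomes
\be
\label{system}
 z\,\partial_zG=-i(\alpha z+\gamma)G+i\xi F,\qquad\qquad z\,\partial_zF=i(\alpha z+\gamma)F-i\xi G .
\ee
With $\mu=i(\gamma-\beta)$, $\nu=1-2i\beta$ and $\zeta=2i\alpha z$, a solution is
\be
\label{sol}
\begin{aligned}
 G&=\frac{\alpha+\beta}{2\alpha}\,z^{-i\beta}e^{-i\alpha z}\,{}_1F_1(\mu;\nu;\zeta),\\
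 F&=\frac{\alpha-\beta}{2\alpha}\,z^{-i\beta}e^{-i\alpha z}\,{}_1F_1(\mu+1;\nu;\zeta).
\end{aligned}
\ee
Indeed, the two equations \eqref{system} reduce to the identities
\be
\begin{aligned}
 (\zeta\partial_\zeta+\mu)\,{}_1F_1(\mu;\nu;\zeta)&=\mu\,{}_1F_1(\mu+1;\nu;\zeta),\\
 (\zeta\partial_\zeta-\zeta+\nu-\mu-1)\,{}_1F_1(\mu+1;\nu;\zeta)&=(\nu-\mu-1)\,{}_1F_1(\mu;\nu;\zeta),
\end{aligned}
\ee
which follow from the power series.

As $Y\to+\infty$ this solution behaves as $\varphi\approx e^{i\beta Y}$. For $E<Q$ it decays. For $E>Q$ it gives $\psi\propto e^{ir_+^2Y/(2\hbar)}$, a wave with the momentum $K=r_+^2/2$ of a shell approaching the event horizon. The second solution would have $K=r_-^2/2$, corresponding to the white hole trajectory. So \eqref{sol} is the solution appropriate to collapse.

For $Y\to-\infty$ we use the large $\zeta$ behaviour at $\arg\zeta=\pi/2$ \cite[eq.~13.7.2]{DLMF},
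\be
 \frac{{}_1F_1(\mu;\nu;\zeta)}{\Gamma(\nu)}=\frac{e^\zeta\zeta^{\mu-\nu}}{\Gamma(\mu)}\left[1+O(\zeta^{-1})\right]+\frac{e^{i\pi\mu}\zeta^{-\mu}}{\Gamma(\nu-\mu)}\left[1+O(\zeta^{-1})\right].
\ee
The second term dominates in $G$ and the first in $F$. Writing $\theta=\alpha z+\gamma\log(2\alpha z)$, we find
\be
\label{asympt}
 {\cal T}G=e^{-i\theta}+O(z^{-1}),\qquad\qquad {\cal T}F={\cal R}\,e^{i\theta}+O(z^{-1}),
\ee
where the reflection and transmission amplitudes are
\begin{align}
 {\cal R}&=\frac{\alpha-\beta}{\alpha+\beta}\,e^{-\pi\beta}\,\frac{\Gamma(1-i\gamma-i\beta)}{\Gamma(1+i\gamma-i\beta)},\label{R}\\
 {\cal T}&=\frac{(2\alpha)^{1-i\beta}}{\alpha+\beta}\,e^{\pi(\gamma-\beta)/2}\,\frac{\Gamma(1-i\gamma-i\beta)}{\Gamma(1-2i\beta)}.
\end{align}
The phases $\hbar(\vartheta\mp\theta)$ equal $\frac12(E\pm p)^2Y$ up to logarithms, which come from the long range force. So the two waves in \eqref{asympt} have the momenta of the contracting and the expanding shell respectively.

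For imaginary $\beta$ each of the three factors in \eqref{R} has unit modulus, so $|{\cal R}|=1$ when $E\le Q$. For real $\beta$, the formula $|\Gamma(1+ix)|^2=\pi x/\sinh\pi x$ gives
\be
\label{R2}
 |{\cal R}|^2=e^{-2\pi\beta}\,\frac{\sinh\pi(\gamma-\beta)}{\sinh\pi(\gamma+\beta)}=\frac{e^{\sigma_-}-1}{e^{\sigma_+}-1},\qquad\qquad\sigma_\pm=2\pi(\gamma\pm\beta),
\ee
in agreement with the reflection coefficient in \cite{Ish}. This is the expression \eqref{main}. The same formula gives
\be
\label{T2}
 \frac\beta\alpha|{\cal T}|^2=\frac{1-e^{-4\pi\beta}}{1-e^{-\sigma_+}}=1-|{\cal R}|^2,
\ee
as required by conservation of ${\rm Im}(\bar\varphi\varphi')$.

\subsection{Wavepackets}

The function $\varphi$ is not the wavefunction, and $H$ is not a differential operator. We must therefore check that $|{\cal R}|^2$ really is the probability of a bounce. Let $\psi_E$ and $\chi_E$ be given by \eqref{psichi} with
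\be
\label{norm}
 \varphi=E\sqrt{\frac{2}{\pi\hbar p}}\;{\cal T}\,(G+F),
\ee
and form the wavepacket
\be
\label{packet}
 \Psi(Y,u)=\int_m^\infty dE\,A(E)\,e^{-iEu/\hbar}\,\psi_E(Y),\qquad\qquad\int_m^\infty|A|^2dE=1 .
\ee
Appendix \ref{app:limits} proves the following for every such $A$. The function $\Psi$ is a physical state of unit norm, it evolves by $e^{-iHu/\hbar}$, and its energy distribution is $|A|^2$. Furthermore, for every fixed $Y_0$,
\begin{align}
 \lim_{u\to-\infty}\int_{Y_0}^\infty|\Psi|^2dY&=0,\label{early}\\
 \lim_{u\to+\infty}\int_{Y_0}^\infty|\Psi|^2dY&=\int_m^\infty|A|^2\left(1-|{\cal R}|^2\right)dE .\label{late}
\end{align}

Equation \eqref{early} says that the shell starts at infinity. Since \eqref{late} is independent of $Y_0$, no probability remains at finite $Y$ at late time. The part counted by \eqref{late} goes to $Y=+\infty$, where the centre is infinitely redshifted and a black hole has formed. The rest returns to infinity. Hence $P_{\rm bounce}=|{\cal R}|^2$, which establishes \eqref{main}. The probability density for forming a black hole of energy $E$ is $|A|^2P_{\rm BH}$, where $P_{\rm BH}=1-P_{\rm bounce}$.

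\section{How thick is the critical layer?}
\label{sec:layer}

In this section $m<Q\le E$ unless stated otherwise. Write $S_0=\pi Q^2/\hbar$ and
\be
 \Delta S=S_+-S_-=\frac{4\pi E\delta}{\hbar}=4\pi\beta .
\ee
Equations \eqref{R2} and \eqref{T2} then read
\be
\label{entropy}
 P_{\rm bounce}=e^{-\Delta S}\,\frac{1-e^{-\sigma_-}}{1-e^{-\sigma_+}},\qquad\qquad P_{\rm BH}=\frac{1-e^{-\Delta S}}{1-e^{-\sigma_+}} .
\ee
At fixed $m,Q,E$ both $\sigma_\pm$ are proportional to $1/\hbar$. So the semiclassical exponent is multiplied by a factor that equals $1$ to all orders in $\hbar$. The rest mass enters only through nonperturbative terms.

\subsection{Macroscopic shells}

We have $\sigma_+\ge\pi\alpha\ge\sigma_0$, with $\sigma_0$ defined in \eqref{Ec}. Therefore
\be
\label{bound1}
 0\le e^{-\Delta S}-P_{\rm bounce}=\frac{1-e^{-\Delta S}}{e^{\sigma_+}-1}\le\frac1{e^{\sigma_0}-1}.
\ee
To compare with \eqref{PLR}, put $y=\sqrt{(E-Q)/E_\star}$ and $x=(E-Q)/Q=y^2/(32S_0^2)$. Then $\Delta S=\Lambda y$ with $\Lambda=(1+x)\sqrt{1+x/2}$, and
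\be
 0\le e^{-y}-e^{-\Lambda y}\le(\Lambda-1)\,ye^{-y}\le\frac{5x+x^2}{4}\,ye^{-y}.
\ee
Using $y^3e^{-y}<1.35$ and $y^5e^{-y}<21.1$, we conclude that for $S_0\ge1$ and all $E\ge Q$,
\be
\label{bound2}
 0\le P_{\rm LR}-P_{\rm bounce}\le\frac{0.06}{S_0^2}+\frac1{e^{\sigma_0}-1}.
\ee
The same bound holds after averaging over any wavepacket.

In the limit considered in \cite{LR}, $\eta\to0$ at fixed $g$, both $S_0$ and $\sigma_0$ diverge and \eqref{PLR} is recovered. However, \eqref{bound2} applies much more widely. Since
\be
\label{sigma0}
 \sigma_0^2=\frac{Q^2-m^2}{32\,QE_\star},
\ee
the error is small whenever $S_0\gg1$ and $Q-m\gg E_\star$. All such shells have the same critical layer, however light they are. Outside the layer, $P_{\rm LR}$ ceases to be accurate in relative terms once $x\gtrsim S_0^{-2/3}$, because $(\Lambda-1)y$ is then no longer small.

\subsection{Shells with $m$ close to $Q$}

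As $E\to Q$ at fixed $m<Q$, we have $\sigma_+\to\sigma_0$ and $\Delta S/y\to1$. So \eqref{entropy} gives
\be
 P_{\rm BH}\approx\sqrt{\frac{E-Q}{E_c}},
\ee
with $E_c$ as in \eqref{Ec}. The square root suppression found in \cite{TW,LR} is thus present for every $m<Q$. Its scale, however, depends on $m$. By \eqref{sigma0}, a macroscopic shell has $E_c\approx E_\star$ when $Q-m\gg E_\star$, and $E_c\approx(Q-m)/16$ when $Q-m\ll E_\star$.

The crossover is described by taking $S_0\to\infty$ with $y$ and $y_m=\sqrt{(E-m)/E_\star}$ fixed. Then $P_{\rm bounce}$ is given by \eqref{main} with
\be
 \sigma_\pm=\frac{(y_m\pm y)^2}{4y_m}.
\ee
This tends to $e^{-y}$ for $y_m\to\infty$. For $y_m\ll1$ it reduces to $(y_m-y)^2/(y_m+y)^2$, the reflection probability of a sharp step.

At $m=Q$ we have $\sigma_-=0$. Such a shell forms a black hole with probability $1$ for every $E>Q$, and there is no critical layer. The reason is visible in \eqref{junction}: electric repulsion cancels gravitational attraction, and the step in $M$ has zero height. The Liouville model cannot show this, because it describes only the tail of the step.

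\subsection{Sensitivity to the quantization}

Classically equivalent theories can have different quantizations, so it is worth testing how much depends on our choice. Consider replacing $q$ in \eqref{schr} by $q+U$, where $U$ is real and continuous, may depend on $E$, and obeys
\be
\label{Ubound}
 |U|\le\frac{Cz}{(1+z)^3}
\ee
for some constant $C$. This is an $O(\hbar^2)$ change in $M^2$ that preserves the position of the threshold and the long range force. Let $\tilde P_{\rm BH}$ be the resulting transmission probability. Appendix \ref{app:stability} shows that, for $E>Q$ and $\alpha\ge1$,
\be
\label{stab}
 \left|\log\frac{\tilde P_{\rm BH}}{P_{\rm BH}}\right|\le\frac{C}{\alpha}\left[2\log(1+\alpha^2)+55\right].
\ee
Because $\alpha\ge\sigma_0/\pi$, the relative change in $P_{\rm BH}$ is small for $\sigma_0\gg1$, uniformly down to $E=Q$. So the critical layer is stable under these modifications. We do not claim that \eqref{Ubound} covers every quantization, or that the nonperturbative terms in \eqref{entropy} are independent of the ordering.

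\section{Discussion}
\label{sec:discussion}

We have given a unitary quantum theory of a self-gravitating charged shell in asymptotically flat spacetime, and computed its collapse and bounce amplitudes for all values of the parameters. The near-horizon result of \cite{LR} and the semiclassical exponent of \cite{BLS} are two limits of the single formula \eqref{main}. The critical layer survives the inclusion of the region outside the throat, and its thickness is of order $\min(E_\star,Q-m)$.

Lange and Reall observed that their black hole formation probability is the Jackiw-Teitelboim density of states multiplied by $e^{-S_+}$. According to \eqref{entropy}, when $\sigma_+$ is large,
\be
 P_{\rm BH}\approx\left(e^{S_+}-e^{S_-}\right)e^{-S_+}
\ee
at any distance from extremality. The bracket has the form that Caminiti and Herderschee obtain near extremality from outer and inner horizon saddles \cite{CH}. Here it arises from real time evolution. We have not derived an interpretation in terms of microstates.

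The shell is the only degree of freedom in this model, so there is no Hawking radiation or pair creation. There is also no instability of the inner horizon. It was argued in \cite{BLS} that this instability changes the exponent from $S_+-S_-$ to $S_+$, and it would be valuable to know whether it affects the critical layer. Another open problem is to place a black hole inside the shell, which would allow a direct comparison with \cite{TW}.

\appendix

\section{Equivalence with the static time description}
\label{app:static}

Let $m<Q$. The physical region for static time is the set ${\cal P}_t$ of states $(r,a)$ such that $f>0$ on $[r,\infty)$, i.e., $E<Q$ or $r>r_+$. It carries the symplectic form $\omega_t$ for which $E$ generates translations in $t$.

First we show that ${\cal P}_t\subset{\cal P}$. If $f>0$ and $r\le a$, then both factors of $f$ in \eqref{Ea} are negative, so $r<m$. Hence $E>m+(Q^2-m^2)/(2m)>Q$ and $r<r_+$, and the state is not in ${\cal P}_t$.

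The tortoise coordinate
\be
 r_*=r+2E\log\frac rQ-\int_r^\infty\left(\frac1{f(\rho)}-1-\frac{2E}{\rho}\right)d\rho
\ee
is a smooth function on ${\cal P}_t$. Define a smooth map $\Xi:{\cal P}_t\to{\cal P}$ by following the complete flow \eqref{eom} for a retarded time $r_*$. This sends the state of a solution at $t=0$ to its state at $u=0$.

Each trajectory in ${\cal P}$ meets ${\cal P}_t$ in a single interval. This is the whole trajectory for a bounce or a collapse, and the part with $r>r_+$ for a white hole. On this interval
\be
 2f\dot t=\frac ma\left(1-\frac ar\right)+\frac am\left(1-\frac{m^2}{ar}\right)>0 .
\ee
The interval ends at infinity or at the outer horizon, so $t$ increases from $-\infty$ to $\infty$ along it. Therefore $\Xi$ is a bijection.

The map $\Xi$ preserves $E$ and takes $t$-evolution to $u$-evolution. If $V$ is the vector field of $t$-evolution, it follows that $\iota_V\Xi^*\omega=dE=\iota_V\omega_t$. By \eqref{eom}, $V$ never vanishes. In two dimensions this implies $\Xi^*\omega=\omega_t$, so $\Xi$ is a canonical transformation.

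\section{Self-adjointness and scattering}

\subsection{Self-adjointness}
\label{app:sa}

Since $M$ is real and bounded, $K$ and $N$ are self-adjoint on ${\cal D}$. For $\psi_1,\psi_2$ in the domain of $L$,
\be
 2\langle\psi_1,L\psi_2\rangle=\langle N\psi_1,\Phi_2\rangle=\langle K\Phi_1,\Phi_2\rangle=\langle\Phi_1,N\psi_2\rangle=2\langle L\psi_1,\psi_2\rangle ,
\ee
so $L$ is symmetric. Fix $\lambda$ with $0<\lambda<\min(m,Q)^2$. Then $M^2-\lambda$ is bounded below by a positive constant, so
\be
 B(\Phi_1,\Phi_2)=\langle(N-\lambda)\Phi_1,(N-\lambda)\Phi_2\rangle+\lambda\langle\Phi_1,(M^2-\lambda)\Phi_2\rangle
\ee
is an inner product on ${\cal D}$ equivalent to the Sobolev one. Given $h\in L^2$, the Riesz theorem provides $\Phi\in{\cal D}$ with $B(\Phi_1,\Phi)=2\langle N\Phi_1,h\rangle$ for all $\Phi_1\in{\cal D}$. By \eqref{square}, this means $(N^2-2\lambda K)\Phi=2Nh$ in the sense of distributions.

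Set $\psi=(N\Phi-2h)/(2\lambda)\in L^2$. Then $N\psi=K\Phi\in L^2$, so $\psi\in{\cal D}$ and $\psi$ is in the domain of $L$. Moreover $L\psi=\lambda\psi+h$. Thus $L-\lambda$ is onto and, being symmetric, also one-to-one. Its inverse is symmetric and everywhere defined, hence bounded and self-adjoint by the Hellinger-Toeplitz theorem. It follows that $L$ is self-adjoint and that $\lambda$ is not in its spectrum.

\subsection{Early and late time limits}
\label{app:limits}

Assume first that $A$ is smooth, with compact support in $(m,\infty)\setminus\{Q\}$. Let $X$ be defined as in \eqref{packet} with $\chi_E$ in place of $\psi_E$.

\subsubsection*{Decay estimates}

For $Y\le0$ we split each ${}_1F_1$ in \eqref{sol} into two Tricomi functions \cite[eq.~13.2.41]{DLMF}. This writes $\psi_E$ and $\chi_E$ as sums of an incident and a reflected part, of the form $b(Y,E)e^{i\phi}$ with $\phi=\vartheta\mp\theta$. The amplitudes $b$ are analytic in $E$ and bounded, uniformly in $Y$, in a complex neighbourhood of the support of $A$ \cite[\S13.7]{DLMF}. By Cauchy's estimate all their $E$-derivatives are bounded too.

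For $Y\ge0$ and $E>Q$, equation \eqref{sol} gives a single transmitted part of the same form, with $\phi=r_+^2Y/(2\hbar)$. For $Y\ge0$ and $E<Q$, the eigenfunction and its $E$-derivatives decay exponentially in $Y$.

For the incident, reflected and transmitted parts, $\hbar\,\partial_E\phi$ equals respectively
\be
 \frac{(E+p)^2}{p}\,Y,\qquad-\frac{(E-p)^2}{p}\,Y,\qquad\frac{r_+^2}{\delta}\,Y,
\ee
up to $O(\log(2+|Y|))$. Higher derivatives of $\phi$ are $O(1+|Y|)$. Fix any $u_1$ and consider
\begin{itemize}
\item the incident part in the region $Y\le0$, $u\ge u_1$;
\item the reflected part in the region $Y\le0$, $u\le u_1$;
\item the transmitted part in the region $Y\ge0$, $u\le u_1$.
\end{itemize}
In each case $|\hbar\,\partial_E\phi-u|$ exceeds a positive multiple of $|Y|+|u|$ when the latter is large. Repeated integration by parts in $E$ shows that the corresponding contribution to $\Psi$ or $X$ decays faster than any power of $|Y|+|u|$. The contribution from $Y\ge0$, $E<Q$ has this decay for all $u$. At fixed $Y$, both $\Psi$ and $X$ decay rapidly in $|u|$. These estimates prove \eqref{early}, and show that $\Psi,X\in L^2$ at each $u$.

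\subsubsection*{The probability current}

In terms of $\chi$, the equations \eqref{pair} are
\be
\label{first}
 K\chi_E=\tfrac12M^2\psi_E,\qquad\qquad K\psi_E=(2E^2-M^2)\psi_E-\tfrac12M^2\chi_E .
\ee
Integrating against $A$ shows that $\Psi,X\in{\cal D}$, that $\Psi$ is in the domain of $L$, and that $L$ acts by $A\mapsto E^2A$. Equations \eqref{first} also imply
\be
 -i\hbar\,\partial_Yj_{E'E}=(E-E')\,\bar\psi_{E'}\psi_E,\qquad\qquad
 j_{E'E}=\frac{\bar\psi_{E'}\psi_E-\bar\chi_{E'}\chi_E}{2(E+E')}.
\ee
Hence $\partial_u|\Psi|^2+\partial_YJ=0$, where
\be
 J(Y,u)=\int dE\,dE'\;\overline{A(E')}A(E)\,e^{-i(E-E')u/\hbar}\,j_{E'E}(Y).
\ee
The factor $1/(E+E')$ is smooth, so the same integration by parts applies to $J$. Any term containing one of the three parts decays rapidly in the region listed for that part. In particular $J\to0$ as $Y\to+\infty$, and \eqref{early} gives
\be
\label{flux}
 \int_{Y_0}^\infty|\Psi(Y,u)|^2dY=\int_{-\infty}^uJ(Y_0,u')\,du' .
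\ee
From \eqref{psichi}, \eqref{asympt} and \eqref{norm},
\be
 2\pi\hbar\,j_{EE}=\frac{\pi\hbar^2}{2E^3}\,{\rm Im}(\bar\varphi\varphi')=1-|{\cal R}|^2 .
\ee
Fourier inversion gives $\int_{-\infty}^\infty J\,du=2\pi\hbar\int|A|^2j_{EE}\,dE$. Letting $u\to\infty$ in \eqref{flux} therefore proves \eqref{late}.

To find the norm, let $Y_0\to-\infty$ in \eqref{flux} at fixed $u$. Terms containing the reflected part tend to zero. For the purely incident term, the integral over $u'>u$ tends to zero, so we may extend the integration to all $u'$. Fourier inversion and \eqref{asympt} then give $\|\Psi\|^2=\int|A|^2dE$.

Thus $A\mapsto\Psi(\cdot,0)$ extends to an isometry on $L^2((m,\infty),dE)$. For non-real $\lambda$ it takes multiplication by $(E^2-\lambda)^{-1}$ to $(L-\lambda)^{-1}$, so it intertwines all bounded functions of $E^2$ and $L$. Its range therefore lies in the physical subspace, the energy distribution is $|A|^2$, and $\Psi(\cdot,u)=e^{-iHu/\hbar}\Psi(\cdot,0)$. Finally, the quadratic forms in \eqref{early} and \eqref{late} are bounded uniformly in $u$, so these limits extend to all square integrable $A$ by density.

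\section{Proof of the stability bound}
\label{app:stability}

We use the comparison method of Visser and Boonserm \cite{Visser,BV}. Let $\varphi_0$ be the solution of \eqref{schr} that behaves as $e^{-i\theta}$ for $Y\to-\infty$, so ${\rm Im}(\bar\varphi_0\varphi_0')=\alpha$. Write the purely transmitted solution of the modified equation as
\be
 \varphi=c_1\varphi_0+c_2\bar\varphi_0,\qquad\qquad\varphi'=c_1\varphi_0'+c_2\bar\varphi_0' .
\ee
Then $c_1'=iU\bar\varphi_0\varphi/(2\alpha)$, and $|c_1|^2-|c_2|^2$ is a positive constant. Normalize so that $|c_1|=\cosh\Theta$ and $|c_2|=\sinh\Theta$. We have
\be
 \left|\partial_Y|c_1|^2\right|\le\frac{|U||\varphi_0|^2}{\alpha}|c_1||c_2|\qquad\Rightarrow\qquad|\Theta'|\le\frac{|U||\varphi_0|^2}{2\alpha}.
\ee
The function ${\rm sech}^2\Theta$ tends to $\tilde P_{\rm BH}$ as $Y\to-\infty$. It tends to $P_{\rm BH}$ as $Y\to+\infty$, where $\varphi$ becomes proportional to $\varphi_0+{\cal R}\bar\varphi_0$. Consequently
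\be
\label{comparison}
 \left|\log\frac{\tilde P_{\rm BH}}{P_{\rm BH}}\right|\le\frac1\alpha\int_{-\infty}^\infty|U||\varphi_0|^2dY .
\ee

For $m<Q<E$, the function $q$ decreases with $Y$ and satisfies $q\ge\alpha^2z/(1+z)$. Since $(q|\varphi_0|^2+|\varphi_0'|^2)'=q'|\varphi_0|^2\le0$, the quantity in brackets is at most its initial value $2\alpha^2$. Hence
\be
 |\varphi_0|^2\le\frac{2(1+z)}{z},\qquad\qquad|\varphi_0'|\le\sqrt2\,\alpha .
\ee
Let $Y_1$ be the point where $z=\alpha^{-2}\le1$. The region $Y\le Y_1$ contributes at most
\be
 2C\int_{\alpha^{-2}}^\infty\frac{dz}{z(1+z)}=2C\log(1+\alpha^2)
\ee
to the integral in \eqref{comparison}. For $Y\ge Y_1$, integrating the bound on $\varphi_0'$ gives $|\varphi_0|^2\le4\alpha^2(1+Y-Y_1)^2$. Also $|U|\le Ce^{-Y}\le C\alpha^{-2}e^{1-(Y-Y_1)}$. This region contributes at most $20eC<55C$. Adding the two contributions proves \eqref{stab}.

\end{document}
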